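\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\de}{\partial}
\newcommand{\debar}{{\overline{\partial}}}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bl}{\mathbf l}
\newcommand{\Per}{\mathcal P}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
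\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Obstructions to deformations of compact K\"ahler manifolds annihilate the homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every holomorphic map $f\colon X\to Y$ of compact K\"ahler manifolds, contraction of forms defines a linear map from the tangent cohomology of $f$ to the Andr\'e--Quillen cohomology of the ring homomorphism
\[ f^*\colon H^*(Y,\C)\to H^*(X,\C).\]
We show that this map lifts to an $L_\infty$-morphism with abelian target, so that it kills all obstructions. Kodaira's principle, Bloch's semiregularity map for submanifolds and the Buchweitz--Flenner map for vector bundles arise as special cases. The new constraint is strictly stronger than Kodaira's principle, even for a single simply connected manifold.
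\end{abstract}

\section*{Introduction}

Kodaira's principle says that an obstruction to deforming a compact K\"ahler manifold acts as zero on its cohomology \cite{Cl,Ra}. Manetti \cite{Ma} deduced it from an $L_\infty$-morphism whose target is the space of linear endomorphisms of the cohomology. Here we prove that obstructions act as zero on the whole Dolbeault homotopy type, and we do so for an arbitrary holomorphic map.

Let $f\colon X\to Y$ be a holomorphic map of compact connected K\"ahler manifolds; $Y$ may be a point. The deformations of $(X,f)$ with $Y$ fixed are governed by a differential graded Lie algebra (DGLA) $KS_{X/Y}$ with cohomology
\[ T^i_{X/Y}=\mathbb H^i(X,\,T_X\to f^*T_Y),\]
where $T_X$ is placed in degree $0$. Write $H_X=H^*(X,\C)$, and let $D^k(H_X/H_Y)$ be the $k$-th Andr\'e--Quillen cohomology group of the $H_Y$-algebra $H_X$ with coefficients in itself. Thus $D^0$ consists of derivations, $D^1$ is computed on relations, $D^2$ on syzygies, and so on. These groups are bigraded by Hodge type. We set
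\[ M_f=\bigoplus_i M^i_f,\qquad M^i_f=\prod_{k\ge0}D^k(H_X/H_Y)^{-1,\,i-k},\]
and write $M_X$ when $Y$ is a point. Contraction with a vector valued form is a derivation of the Dolbeault algebra, and this algebra is formal. We obtain in this way canonical linear maps
\[ \sigma_i\colon T^i_{X/Y}\to M^i_f,\]
which are defined precisely in Section 2.

\begin{bigthm}\label{A}
Give $M_f$ the zero differential and the zero bracket. There is an $L_\infty$-morphism from $KS_{X/Y}$ to $M_f$ which induces $\sigma$ in cohomology.
\end{bigthm}

\begin{bigcor}\label{B}
Let $\Def_{X/Y}$ be the functor of infinitesimal deformations of $(X,f)$ with $Y$ fixed.
\begin{enumerate}
\item All obstructions, for all small extensions, lie in $\ker\sigma_2$. Hence the hull of $\Def_{X/Y}$ is defined in $T^1_{X/Y}$ by at most $\dim\ker\sigma_2$ equations.
\item If $\sigma_1$ is injective, then $\Def_{X/Y}$ is prorepresentable.
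\item If all the $\sigma_i$ are injective, then $KS_{X/Y}$ is quasi-isomorphic to an abelian DGLA.
\end{enumerate}
\end{bigcor}

The construction also applies when $Y$ moves. It gives a natural transformation $\Per\colon\Def_Y(R)\to M^1_Y\otimes\m_R$, which depends only on $Y$ and has differential $\sigma_1\colon H^1(T_Y)\to M_Y^1$. It plays the role of a period map for the homotopy type. Let $\beta\colon M^1_Y\to M^2_f$ be induced by the standard maps
\[ D^k(H_Y/\C,H_Y)\to D^k(H_Y/\C,H_X)\to D^{k+1}(H_X/H_Y).\]
Note that $\beta$ depends only on the homomorphism of bigraded rings $f^*$.

\begin{bigthm}\label{C}
Let $\mathcal Y$ be a deformation of $Y$ over an Artin ring. If $f$ extends to a map $\mathcal X\to\mathcal Y$ for some deformation $\mathcal X$ of $X$, then $\beta\Per(\mathcal Y)=0$. The converse holds when $\sigma_2\colon T^2_{X/Y}\to M^2_f$ is injective. If moreover $\im\beta\cap\im\sigma_2=0$, then $f$ extends for every $\mathcal Y$.
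\end{bigthm}

Three known constraints are contained in Theorem~\ref{A}.
\begin{itemize}
\item If $Y$ is a point, the component $k=0$ of $\sigma$ is the cup product map $\theta\colon H^*(T_X)\to\End(H_X)$ of \cite{Ma}.
\item If $f$ is an embedding, Bloch's semiregularity map \cite{Bl} factors through $\sigma_2$. For the vanishing of Bloch's map on all obstructions see \cite{Ia,IM,Pr}.
\item If $X$ is the projectivization of a vector bundle, $\sigma$ is equivalent to the trace-free part of the Buchweitz--Flenner map \cite{BF}. For this map the corresponding results are due to Pridham \cite{Pr} and to Bandiera, Lepri and Manetti \cite{BLM}.
\end{itemize}
Several of these papers also treat singular subspaces or coherent sheaves, which we do not. On the other hand, Theorem~\ref{A} produces a constraint from every relation in the cohomology ring, whether or not it comes from a subvariety or a bundle (Corollary~\ref{secondary}). In Example~\ref{ex} we give simply connected projective manifolds for which $\sigma_2$ is injective while $\ker\theta_2$ has arbitrarily large dimension. We do not compute the components with $k\ge2$ in any example, and we claim no new case of the variational Hodge conjecture.

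Hodge theory on homotopy types goes back to \cite{DGMS,Mo,NT}. Carlson, Clemens and Morgan \cite{CCM} showed that it detects moduli which are invisible in cohomology, and Theorem~\ref{A} is a counterpart of this fact for obstructions. From Fiorenza, Iacono and Manetti \cite{FM,IM} we take the use of Cartan homotopies and homotopy fibres, and from Iacono \cite{Ia} the description of $KS_{X/Y}$ through the graph of $f$. The formulation of Hodge degeneration as a gauge equivalence appears in \cite{DSV}. The new step is to work with Harrison cochains and to observe that those which vanish on $\de$-closed forms constitute an acyclic DGLA containing $\de$.

\subsection*{Notation}
Algebras are unital, graded commutative and defined over $\C$. Artin rings are local with residue field $\C$. For a compact complex manifold $X$ we denote by $A_X=\bigoplus A^{p,q}_X$ the algebra of smooth forms, with differential $\debar$, and we call $p$ the \emph{weight}. We put $B_X=\ker\de\subset A_X$. If $X$ is K\"ahler, the $\de\debar$-lemma shows that
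\begin{equation}\label{formal}
(A_X,\debar)\longleftarrow(B_X,\debar)\longrightarrow(\ker\de/\im\de,\,0)=H_X
\end{equation}
are quasi-isomorphisms of bigraded algebras, natural in $X$ \cite{DGMS,NT}. This is the only use of the K\"ahler hypothesis in the proofs of Theorems~\ref{A} and~\ref{C}.

We give the Kodaira--Spencer algebra $KS_X=A_X^{0,*}(T_X)$ the differential $d=-\debar$; the two choices of sign yield isomorphic DGLAs. Contraction with $a\in KS_X^j$ is a derivation $\bi_a$ of $A_X$ of bidegree $(-1,j)$. The Cartan formulas (see \cite[Section 2]{Ma}) read
\begin{equation}\label{cartan}
[\debar,\bi_a]=-\bi_{da},\qquad[\bi_a,\bi_b]=0,\qquad[\bi_a,[\de,\bi_b]]=\bi_{[a,b]}.
\end{equation}

\section{$L_\infty$-morphisms and Harrison cochains}

Let $\Omega=\C[t,dt]$, and let $\Omega_0$ be the kernel of the evaluations at $t=0$ and $t=1$. The cohomology of $\Omega_0$ is spanned by $dt$. Given morphisms of complexes $u_0\colon N_0\to V$ and $u_1\colon N_1\to V$, put
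\[ \Path(N_0,N_1;V)=\{(n_0,n_1,v)\mid v\in V\otimes\Omega,\ v(0)=u_0n_0,\ v(1)=u_1n_1\}.\]
This is a DGLA when $u_0,u_1$ are morphisms of DGLAs. It is an extension of $N_0\oplus N_1$ by $V\otimes\Omega_0$. Hence the construction preserves exact sequences and quasi-isomorphisms, and it is acyclic when $N_0,N_1,V$ are. We write $\Fib(N\to V)=\Path(0,N;V)$.

By a \emph{calculus} over a DGLA $(K,d)$ we mean the following data.
\begin{enumerate}
\item A DGLA $(\p,\delta)$ with a weight grading $\p=\bigoplus_{w\le N}\p_w$, bounded above, such that $\delta$ preserves weights and the bracket adds them.
\item An element $\de\in\p_1$ of degree $1$ with $\delta\de=0$ and $[\de,\de]=0$.
\item A linear map $\bi\colon K\to\p_{-1}$ of degree $-1$, such that $a\mapsto\bl_a=[\de,\bi_a]$ is injective and
\[ \delta\bi_a=-\bi_{da},\qquad[\bi_a,\bi_b]=0,\qquad[\bi_a,\bl_b]=\bi_{[a,b]}.\]
\end{enumerate}
Then $\delta'=\delta+\ad\de$ is a second differential on $\p$. Both differentials preserve the subalgebra $F=\p_{\ge0}$.

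\begin{lem}\label{gauge}
Suppose that $\de$ belongs to an acyclic, weight graded sub-DGLA $\z$ of $(\p,\delta)$. Then there is $\gamma\in\z_{\ge1}$ of degree $0$ with $e^\gamma*\de=0$, where $*$ is the gauge action. In particular $\Phi=e^{\ad\gamma}$ is an isomorphism of DGLAs $(\p,\delta')\to(\p,\delta)$, and $\Phi-\mathrm{Id}$ raises weights.
\end{lem}

\begin{proof}
The DGLA $\z_{\ge1}$ is nilpotent. Let $\mu\in\z_{\ge w}$, $w\ge1$, be a Maurer--Cartan element. Its component $\mu_w$ is a cocycle, so $\mu_w=\delta c$ for some $c\in\z_w$, and then $e^c*\mu\in\z_{\ge w+1}$. Starting from $\mu=\de$ we reach $0$ in finitely many steps. The last assertion follows from
\[ e^{\ad\gamma}(\delta+\ad\mu)e^{-\ad\gamma}=\delta+\ad(e^\gamma*\mu).\qedhere\]
\end{proof}

The axioms of a calculus give
\[ \delta'\bi_a=\bl_a-\bi_{da},\qquad\delta'\bl_a=\bl_{da},\qquad[\bl_a,\bl_b]=\bl_{[a,b]}.\]
Thus $\widetilde K=\bi(K)\oplus\bl(K)$ is a sub-DGLA of $(\p,\delta')$, and $\bl\colon K\to\widetilde K$ is a morphism of DGLAs with values in $F$. For $\Phi$ as in Lemma~\ref{gauge} we obtain morphisms of DGLAs
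\begin{equation}\label{zigzag}
K\longleftarrow\Fib(K\to\widetilde K)\stackrel{\Phi}{\longrightarrow}
\Fib\big(F\to(\p,\delta)\big)\longleftarrow\p_{<0}\,dt\longrightarrow\p_{-1}\,dt .
\end{equation}
The first arrow is the projection to $K$, the third is an inclusion, and the fourth is the projection to weight $-1$. The last two DGLAs are abelian because $dt^2=0$.

\begin{prop}\label{abstract}
The two arrows of \eqref{zigzag} which point to the left are quasi-isomorphisms. The resulting map $H^j(K)\to H^{j-1}(\p_{-1})$ is $[a]\mapsto(-1)^{j-1}[\bi_a]$.
\end{prop}

\begin{proof}
As a complex, $\widetilde K$ is the cone of the identity of $K$. So the first arrow is surjective with acyclic kernel $\widetilde K\otimes\Omega_0$.

As a complex, the middle term of \eqref{zigzag} is the direct sum of the acyclic complex $\Fib(F\to F)$ and of $\p_{<0}\otimes\Omega_0$. Hence the third arrow is a quasi-isomorphism. A left inverse is given by projecting to $\p_{<0}$ and integrating over $[0,1]$.

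A cocycle $a\in K^j$ lifts to the cocycle
\[ \delta'(\bi_a\otimes t)=\bl_a\otimes t+(-1)^{j-1}\bi_a\otimes dt\]
of $\Fib(K\to\widetilde K)$. Since $\Phi(\bl_a)\in F$ and $\Phi(\bi_a)\in\bi_a+F$, the left inverse sends its image to $(-1)^{j-1}\bi_a\,dt$.
\end{proof}

Every quasi-isomorphism of DGLAs admits an $L_\infty$-morphism in the opposite direction which inverts it in cohomology \cite{Ko}. Therefore \eqref{zigzag} gives an $L_\infty$-morphism from $K$ to an abelian DGLA.

\medskip
We now recall Harrison cochains. For a complex $R$, let $L_n(R)$ be the quotient of $R[1]^{\otimes n}$ by the nontrivial shuffle products. It is naturally the direct summand of $R[1]^{\otimes n}$ cut out by an idempotent in the group algebra of the symmetric group. So $L_n$ preserves quasi-isomorphisms, injections and intersections of subspaces.

For a morphism $R\to S$ of weight graded dg-algebras let
\[ C(R,S)=\bigoplus_w C(R,S)_w,\qquad C(R,S)_w=\prod_{n\ge1}\Hom^*(L_n(R),S[1])_w .\]
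Here the subscript $w$ refers to maps raising the weight by $w$. The differential $\delta$ is the sum of the internal differential, which preserves the arity $n$, and of the Hochschild differential, which raises it by one. The filtration by arity is complete, so $C(R,S)$ preserves quasi-isomorphisms in both variables. We use the following standard facts \cite{Qu,SS,BL}.
\begin{enumerate}
\item[(H1)] $C(R)=C(R,R)$ is a DGLA for the Gerstenhaber bracket. The derivations of $R$ form a sub-DGLA, in arity one.
\item[(H2)] The complex $C(S/R)=\Fib(C(S,S)\to C(R,S))$ computes the Andr\'e--Quillen cohomology of $S$ over $R$. If $R,S$ are bigraded with zero differential, then $D^k(S/R)^{a,b}$ contributes in weight $a$ and degree $a+b+k$.
\item[(H3)] If $R\to N$ is a relative Sullivan algebra and $N\to S$ is a morphism, then $\Der_R(N,S)\to\ker(C(N,S)\to C(R,S))$ is a quasi-isomorphism. If $N$ is a Sullivan algebra, so is $\Der(N,S)\to C(N,S)$.
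\end{enumerate}

Let $V\to W$ be a holomorphic map of compact K\"ahler manifolds, and let $u\colon A_W\to A_V$ be the pull-back. Define
\[ Z(A_W,A_V)=\ker\big(C(A_W,A_V)\to C(B_W,A_V)\big),\qquad Z(A_V)=Z(A_V,A_V).\]
These are the cochains which vanish when \emph{all} their arguments are $\de$-closed. The Gerstenhaber bracket is a sum of insertions of one cochain into another, so $Z(A_V)$ is a sub-DGLA of $C(A_V)$. It contains the derivation $\de$. For the same reason
\[ C(u)=\{(c,c')\in C(A_W)\times C(A_V)\mid u\circ c=c'\circ L_*(u)\}\]
and $Z(u)=C(u)\cap(Z(A_W)\times Z(A_V))$ are DGLAs containing $(\de,\de)$.

\begin{lem}\label{acyclic}
The complex $Z(A_W,A_V)$ is acyclic. If $u$ is injective or surjective, then $Z(u)$ is acyclic.
\end{lem}

\begin{proof}
In each weight, $Z(A_W,A_V)$ is complete for the arity filtration, with graded pieces $\Hom^*(L_n(A_W)/L_n(B_W),A_V[1])$. These are acyclic by \eqref{formal}, which proves the first claim.

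By definition $Z(u)$ is the kernel of the difference map
\[ Z(A_W)\oplus Z(A_V)\to Z(A_W,A_V)\]
between acyclic complexes, so it suffices to show that this map is surjective. If $u$ is surjective, the first summand already maps onto the target. If $u$ is injective, then $u^{-1}(B_V)=B_W$. Hence
\[ L_n(A_W)/L_n(B_W)\to L_n(A_V)/L_n(B_V)\]
is injective, and the second summand maps onto the target.
\end{proof}

\section{Proof of Theorem~\ref{A}}

We begin with the definition of $\sigma$. The complex
\[ \mathcal T=\Fib\big(KS_X\to A_X^{0,*}(f^*T_Y)\big)\]
computes $T^*_{X/Y}$. Contraction with an element of $A^{0,*}_X(f^*T_Y)$ is a derivation $A_Y\to A_X$. So contraction defines a map $\mathcal T\to C(A_X/A_Y)_{-1}$ of degree $-1$ which anticommutes with the differentials. For $W=X$ and $W=Y$, diagram \eqref{formal} gives compatible quasi-isomorphisms
\begin{multline*}
C(A_W,A_X)\to C(B_W,A_X)\leftarrow C(B_W,B_X)\\
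\to C(B_W,H_X)\leftarrow C(H_W,H_X).
\end{multline*}
Together with (H2), they give the equality in
\[ \sigma_i\colon T^i_{X/Y}\longrightarrow H^{i-1}\big(C(A_X/A_Y)_{-1}\big)=M^i_f .\]

Let $P=X\times Y$, let $q\colon P\to Y$ be the projection, and let $j\colon X\to P$ be the embedding with image the graph $\Gamma$ of $f$. Denote by $KS_{P,\Gamma}$ the kernel of $KS_P\to A_\Gamma^{0,*}(N_{\Gamma/P})$. By \cite{Ia}, the DGLA
\[ K_f=\Path(KS_X\oplus KS_Y,\,KS_{P,\Gamma};\,KS_P)\]
governs the deformations of $f$ in which both $X$ and $Y$ vary. Evaluation at $0$ gives a surjection $\pi\colon K_f\to KS_Y$, which records the deformation of $Y$. By definition $KS_{X/Y}=\ker\pi$.

\begin{lem}\label{tangent}
The map $KS_{X/Y}\to\mathcal T$, $a\mapsto(a(1)|_\Gamma,\;q_*(a|_\Gamma))$, is a quasi-isomorphism of complexes.
\end{lem}

\begin{proof}
Restriction to $\Gamma\simeq X$ maps $KS_{X/Y}$ onto the complex of paths $(v,v')$ in $A^{0,*}_X(T_X\oplus f^*T_Y)$ such that $v'(0)=0$ and $v'(1)=f_*v(1)$. The kernel consists of the paths starting at $0$ in $\ker(KS_P\to A_X^{0,*}(j^*T_P))$, so it is acyclic. The map $(v,v')\mapsto(v(1),v')$ is then surjective onto $\mathcal T$. Its kernel is $\{v\mid v(1)=0\}$, which is acyclic too.
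\end{proof}

We next construct a calculus over $K_f$. The map $q^*\colon A_Y\to A_P$ is injective and $j^*\colon A_P\to A_X$ is surjective. So both $C(q^*)$ and $C(j^*)$ are sub-DGLAs of $C(A_P)$. Put
\[ \p=\Path\big(C(q^*),C(j^*);C(A_P)\big),\qquad
\z=\Path\big(Z(q^*),Z(j^*);Z(A_P)\big).\]
All weights in $\p$ are at most $\dim P$, because the weights of $A_P$ lie between $0$ and $\dim P$. The constant path $\de$ belongs to $\z$, and $\z$ is acyclic by Lemma~\ref{acyclic}.

Contraction with an element of $KS_X\oplus KS_Y$ preserves $q^*A_Y$. Contraction with an element $a\in KS_{P,\Gamma}$ descends along $j^*$ to contraction with $a|_\Gamma$. Hence the formula $\bi(a\otimes\omega)=\bi_a\otimes\omega$, for $\omega\in\Omega$, defines a map $\bi\colon K_f\to\p_{-1}$. The identities required of a calculus follow from \eqref{cartan} and (H1). The map $\bl$ is injective, since $\bl_a(\varphi)=\pm\bi_a\de\varphi$ for every function $\varphi$.

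In the same way $C(A_Y)$ is a calculus over $KS_Y$. The map
\[ \rho\colon\p\to C(A_Y),\qquad c\mapsto c(0)|_{A_Y},\]
is a surjective morphism of weight graded DGLAs. It satisfies $\rho(\de)=\de$, $\rho(\bi_a)=\bi_{\pi a}$ and $\rho(\z)\subset Z(A_Y)$. Let $\g=\ker\rho$.

Choose $\gamma\in\z$ by Lemma~\ref{gauge}. Form the diagram \eqref{zigzag} for $(K_f,\p,\gamma)$ and for $(KS_Y,C(A_Y),\rho\gamma)$. The maps $\pi$ and $\rho$ give a termwise surjective morphism from the first diagram to the second. Taking kernels, we get a chain of morphisms of short exact sequences of DGLAs leading from the first to the second of the rows
\begin{equation}\label{rows}
\begin{array}{ccccccccc}
0&\to&KS_{X/Y}&\to&K_f&\to&KS_Y&\to&0,\\[4pt]
0&\to&\g_{-1}\,dt&\to&\p_{-1}\,dt&\to&C(A_Y)_{-1}\,dt&\to&0.
\end{array}
\end{equation}
The backward arrows are quasi-isomorphisms in all three columns, by Proposition~\ref{abstract} and the five lemma. In particular there is an $L_\infty$-morphism from $KS_{X/Y}$ to the abelian DGLA $\g_{-1}dt$. The lift of a cocycle and the left inverse used in the proof of Proposition~\ref{abstract} both commute with $\pi$ and $\rho$. So this morphism induces $[a]\mapsto(-1)^{\deg a-1}[\bi_a]$ in cohomology.

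For $c\in\p$ let $\overline{c(1)}\in C(A_X)$ be the cochain induced by $c(1)$. Then $j^*\circ c\circ L_*(q^*)$ is a path in $C(A_Y,A_X)$ from $f^*\circ\rho(c)$ to $\overline{c(1)}\circ L_*(f^*)$. Therefore
\[ \tau\colon\g\to C(A_X/A_Y),\qquad\tau(c)=\big(\overline{c(1)},\;j^*\circ c\circ L_*(q^*)\big)\]
is a morphism of complexes. For $a\in KS_{X/Y}$, the element $\tau(\bi_a)$ is contraction with the image of $a$ under the map of Lemma~\ref{tangent}.

A morphism of complexes between abelian DGLAs is a morphism of DGLAs. We may thus compose our $L_\infty$-morphism with $\tau$, then with a projection of the complex $C(A_X/A_Y)_{-1}dt$ onto its cohomology $M_f$, and finally with the sign $(-1)^{i-1}$ on $M^i_f$. The composite induces $\sigma$. This proves Theorem~\ref{A}.\qed

\medskip\noindent
\emph{Remark.} The last column of \eqref{rows} induces the natural transformation
\[ \Per\colon\Def_Y(R)\to H^1(C(A_Y)_{-1}dt)\otimes\m_R=M^1_Y\otimes\m_R\]
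of the Introduction. It does not depend on $f$ or on $\gamma$. Indeed, two elements of $\exp Z(A_Y)_{\ge1}$ which send $\de$ to $0$ differ by a factor $e^z$ with $\delta z=0$. By Lemma~\ref{acyclic} we have $z=\delta c$, with $c$ of positive weight. If $s$ is a new path variable, $\exp(\ad\delta(c\otimes s))$ is a homotopy from the identity to $e^{\ad z}$ which preserves $F$. Homotopic morphisms of DGLAs induce the same map of deformation functors.

\section{Applications to deformation theory}

\begin{proof}[Proof of Corollary~\ref{B}]
We use the following fact \cite[Section 3]{Ma}. Consider an $L_\infty$-morphism from a DGLA $K$ to a graded vector space $M$ with zero differential and bracket. Then all obstructions of $\Def_K$ lie in the kernel of $H^2(K)\to M^2$. Moreover $\Def_K$ is prorepresentable if $M^1$ is finite dimensional and $H^1(K)\to M^1$ is injective.

Compose the morphism of Theorem~\ref{A} with a graded projection of $M_f$ onto the finite dimensional space $\im\sigma$. The fact just quoted gives the first two items, since the dimension of a complete obstruction space bounds the number of equations of the hull. If $\sigma$ is injective, the composite is an $L_\infty$-quasi-isomorphism, which gives the third item.
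\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Consider the connecting homomorphism of the second row of \eqref{rows}, followed by $\tau$. By the description of the endpoints of $j^*\circ c\circ L_*(q^*)$, this composite is induced, up to sign, by
\[ C(A_Y)\to C(A_Y,A_X)\to C(A_X/A_Y)[1].\]
Hence it equals $\pm\beta$. If $f$ extends, then $\Per(\mathcal Y)$ lifts to $H^1(\p_{-1}dt)\otimes\m_R$, and so $\beta\Per(\mathcal Y)=0$.

For the converse we compare relative obstructions. Let $0\to N\to L\to L'\to0$ be an exact sequence of DGLAs, and let $0\to J\to R\to R/J\to0$ be a small extension. A Maurer--Cartan element of
\[ Q=(L\otimes\m_R)/(N\otimes J)\]
is a pair $(x,y)$ of Maurer--Cartan elements, of $L$ over $R/J$ and of $L'$ over $R$, with the same image in $L'\otimes\m_{R/J}$. For a lift $\tilde x\in L^1\otimes\m_R$ of this pair, put
\[ ob(x,y)=\big[d\tilde x+\tfrac12[\tilde x,\tilde x]\big]\in H^2(N)\otimes J .\]
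This class is gauge invariant and natural for morphisms of exact sequences. It vanishes exactly when $x$ lifts to a Maurer--Cartan element lying over $y$.

A termwise quasi-isomorphism of exact sequences induces a filtered quasi-isomorphism of the nilpotent DGLAs $Q$, for the filtration by powers of $\m_R$. It therefore induces a bijection on gauge classes of Maurer--Cartan elements \cite{GM}. So pairs $(x,y)$ and their obstructions can be transported from the first row of \eqref{rows} to the second. There the brackets vanish, and $ob(x,y)$ is the image of $[y]$ under the connecting homomorphism. We conclude that, in the first row,
\begin{equation}\label{obs}
\sigma_2(ob(x,y))=\pm\beta\Per(y)\qquad\text{in }M^2_f\otimes J\subset M^2_f\otimes\m_R .
\end{equation}

Assume now that $\sigma_2$ is injective, and that either $\beta\Per(\mathcal Y)=0$ or $\im\beta\cap\im\sigma_2=0$. By induction on the length of $R$, the map $f$ extends over $R/J$. Since $\pi$ is surjective, gauge transformations of $KS_Y$ lift to $K_f$. So this extension and $\mathcal Y$ are represented by a pair $(x,y)$ as above. By \eqref{obs} we have $ob(x,y)=0$, and $f$ extends over $R$.
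\end{proof}

Suppose that $Y$ is a point. Projection to arity one is a morphism of complexes $C(A_X)\to\Hom^*(A_X,A_X)$, so the component $k=0$ of $\sigma$ is $\theta$. The remaining components have the following concrete consequence.

\begin{cor}\label{secondary}
Let $\xi\in A_X^{0,2}(T_X)$ represent a class in $\ker\sigma_2$, for instance an obstruction to deforming $X$. For every bigraded Sullivan algebra $N$ and every morphism $\varphi\colon N\to A_X$, there is a derivation $b\colon N\to A_X$ along $\varphi$, of bidegree $(-1,1)$, such that
\[ \bi_\xi\varphi=\debar b-bd .\]
In particular, let $a_1,\dots,a_m$ be $\debar$-closed bihomogeneous forms of positive even degree, and let $G(a_1,\dots,a_m)=\debar c$ be a bihomogeneous polynomial relation. Then there are forms $b_j$ with $\debar b_j=\bi_\xi a_j$ such that
\[ \bi_\xi c+\sum_j b_j\,\frac{\de G}{\de a_j}(a_1,\dots,a_m)\quad\text{is $\debar$-exact.}\]
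\end{cor}

\begin{proof}
The cochain $\bi_\xi$ is a coboundary in $C(A_X)$, so $\bi_\xi\varphi$ is a coboundary in $C(N,A_X)$. Now apply (H3). For the second claim take $N$ free on $x_1,\dots,x_m,y$, with $dx_j=0$ and $dy=G(x_1,\dots,x_m)$.
\end{proof}

Kodaira's principle is the existence of the forms $b_j$. The exactness statement is the first of the additional constraints.

Next suppose that $f$ is an embedding and $\dim X=n$, so that $T^2_{X/Y}=H^1(N_{X/Y})$. Project $C(A_X/A_Y)$ to arity one, and restrict to the subcomplex $A_Y^{n+1,*}$, on which $f^*$ vanishes. This sends $\sigma_2(\nu)$, up to sign, to the map
\[ H^{n+1,n-1}(Y)\to H^{n,n}(X)=\C,\qquad\alpha\mapsto\int_X\bi_\nu\alpha .\]
This functional is Bloch's semiregularity class of $\nu$. So Bloch's map factors through $\sigma_2$.

Finally, let $E$ be a Hermitian holomorphic vector bundle of rank $r$ on $Y$, with Chern curvature $\Theta$, and let $f\colon X\to Y$ be the bundle of lines in $E$. Then $T^i_{X/Y}=H^i(Y,\End_0E)$, where $\End_0$ denotes trace-free endomorphisms. The form $\debar\de\log|v|^2$ on $E\setminus0$ descends to a form $h$ on $X$. By the Leray--Hirsch theorem, $H_X$ is free over $H_Y$ with basis $1,h,\dots,h^{r-1}$.

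Let $\xi\in A^{0,i}_Y(\End E)$ be $\debar$-closed. We also regard $\xi$ as a vertical vector valued form on $E$ and on $X$. Take a variable $\epsilon$ of degree $2-i$ with $\epsilon^2=0$, and write
\[ G_\epsilon(x)=\det(x-\Theta-\epsilon\xi)=G(x)+\epsilon\,G_\xi(x).\]
Let $N=A_Y[x,y]$, with $x$ of bidegree $(1,1)$, $y$ of bidegree $(r,r-1)$, $dx=0$ and $dy=G(x)$.

\begin{prop}\label{bundle}
There is a quasi-isomorphism of $A_Y$-algebras $\varphi\colon N\to A_X$ with $\varphi(x)=h$. In $\Der_{A_Y}(N,A_X)$, the cocycle $\bi_\xi\varphi$ is cohomologous to the derivation
\[ x\mapsto0,\qquad y\mapsto G_\xi(h).\]
Moreover $M^i_f\simeq\bigoplus_{j=1}^{r-1}H^{j,j+i}(Y)$. If $\xi$ is trace-free, then $\sigma_i(\xi)=0$ if and only if all the Buchweitz--Flenner classes $[\tr(\Theta^j\xi)]$ vanish.
\end{prop}

\begin{proof}
The derivation $D=\debar+\epsilon\bi_\xi$ has square zero. For a form valued endomorphism $U$ of $E$, put $m_U=\langle Uv,v\rangle/|v|^2$. Then
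\[ h_\epsilon=D\,\de\log|v|^2=h+\epsilon m_\xi\]
descends to a $D$-closed element of $A_X[\epsilon]$.

Fix a point of $Y$ and a holomorphic frame of $E$ which is normal at that point. Along the fibre we have $h_\epsilon=\omega+m_U$, where $U=\Theta+\epsilon\xi$ and $\omega$ is a multiple of the Fubini--Study form. Normalize integration along the fibres by $f_*\omega^{r-1}=1$. By Schur's lemma, the mean value of $m_U^j$ on the fibre is $\tr\Sym^j(U)/\binom{r-1+j}{j}$. This is a polynomial identity in the entries of $U$, which commute with each other. Hence
\[ f_*(h_\epsilon^{\,r-1+j})=\tr\Sym^j(U),\]
where the right side is $0$ for $j<0$. The identity $\det(1-sU)\sum_j s^j\tr\Sym^j(U)=1$ now gives
\begin{equation}\label{segre}
f_*\big(h_\epsilon^{\,j}\,G_\epsilon(h_\epsilon)\big)=0\qquad\text{for all }j\ge0 .
\end{equation}

By Leray--Hirsch, a class $z\in H_X$ vanishes if $f_*(h^jz)=0$ for all $j\ge0$. So \eqref{segre} modulo $\epsilon$ shows that $G(h)=\debar c$ for some $c\in A_X^{r,r-1}$. Setting $\varphi(y)=c$ defines $\varphi$. It is a quasi-isomorphism because $G$ is monic of degree $r$.

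Write $G_\epsilon(h_\epsilon)-Dc=\epsilon z$; the form $z$ is $\debar$-closed. Since $\xi$ is vertical we have $f_*\bi_\xi=0$, and so $f_*D=\debar f_*$. By \eqref{segre} all the forms $f_*(h^jz)$ are then exact, and therefore $z$ is exact. It follows that $G_\epsilon(h_\epsilon)=D(c+\epsilon c')$ for some $c'$.

Thus $x\mapsto h_\epsilon$, $y\mapsto c+\epsilon c'$ defines a morphism of dg-algebras
\[ \varphi+\epsilon b\colon\Big(N[\epsilon],\,d+\epsilon\,G_\xi(x)\frac{\de}{\de y}\Big)\to(A_X[\epsilon],D),\]
where $b$ is an $A_Y$-linear derivation. Comparing the coefficients of $\epsilon$, we see that $\bi_\xi\varphi-G_\xi(h)\,\de/\de y$ is the coboundary of $\pm b$.

By (H3), $M_f$ is computed by the weight $-1$ part of $\Der_{A_Y}(N,A_X)$. Up to a shift, this is the cone of multiplication by $G'(h)\colon A_X^{0,*}\to A_X^{r-1,*}$. Now $H^{0,*}(X)=H^{0,*}(Y)$, and $G'(h)$ has leading term $rh^{r-1}$. So the multiplication is injective in cohomology, and
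\[ M_f^i\simeq\bigoplus_{j=1}^{r-1}H^{j,j+i}(Y)\,h^{r-1-j}.\]
If $\tr\xi=0$, then $G_\xi$ has degree at most $r-2$, and $\sigma_i(\xi)$ is the list of the classes of its coefficients. By Newton's identities, these vanish if and only if the classes $[\tr(\Theta^j\xi)]$ vanish.
\end{proof}

\begin{example}\label{ex}
Let $Y$ be a projective irreducible holomorphic symplectic manifold, let $L$ be an ample line bundle with curvature $\ell$, and let $\eta$ be a generator of $H^{0,2}(Y)$. Fix $r$ with $3\le r\le\dim Y-1$, and let $X$ be the bundle of lines in
\[ E=L\oplus L^2\oplus\dots\oplus L^r .\]
We consider the deformations of the simply connected manifold $X$ alone.

By Kodaira vanishing, $H^2(Y,L^a)=0$ for $a\ne0$. So $H^2(\End E)$ consists of the classes $\xi=\eta\diag(\xi_1,\dots,\xi_r)$ with $\xi_a\in\C$. Consider the exact sequence
\[ H^1(T_Y)\to H^2(\End E/\mathcal O_Y)\to H^2(T_X)\to H^2(T_Y).\]
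Up to sign, the first map is contraction with $\Theta=\ell\diag(1,\dots,r)$. It is nonzero, because $L$ does not extend to every first order deformation of $Y$. Hence the kernel $V$ of the last map is the space of sequences $(\xi_a)$ modulo affine functions of $a$, and $\dim V=r-2$.

A class outside $V$ acts nontrivially on the pull-back of the holomorphic volume form of $Y$. A class in $V$ acts on $H_X$ as an $H_Y$-linear derivation which kills $h$, and so it acts as zero. Therefore $\ker\theta_2=V$.

Suppose now that $\xi\in V$ and $\sigma_2(\xi)=0$. Put
\[ G=\prod_a(h-a\ell),\qquad G_a=\prod_{a'\ne a}(h-a'\ell).\]
Apply Corollary~\ref{secondary} to the Sullivan algebra with generators corresponding to $\ell$, $h$ and the relation $G$. By Proposition~\ref{bundle}, the derivation which vanishes on the first two generators and takes the value $-\eta\sum\xi_aG_a$ on the third is a coboundary. Since $H^{0,2}(X)=\C\eta$, there are $\lambda,\mu\in\C$ such that, in $H_X$,
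\[ \eta\sum_a\xi_aG_a=\eta\Big(\lambda\frac{\de G}{\de h}+\mu\frac{\de G}{\de\ell}\Big)=\eta\sum_a(\lambda-\mu a)G_a .\]
By the hard Lefschetz theorem, $\eta\ell^j\ne0$ for $j\le r-1$. So the classes $\eta\ell^jh^{r-1-j}$ are linearly independent, and the same holds for the classes $\eta G_a$. We get $\xi_a=\lambda-\mu a$, that is, $\xi=0$ in $V$.

Thus Kodaira's principle leaves an $(r-2)$-dimensional space of possible obstructions, while $\sigma_2$ is injective. By Corollary~\ref{B}, $X$ is unobstructed.
\end{example}

\end{document}
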